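\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathbf{m}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Frobenius Eigenvalues in the Moments of $L(\tfrac12,\chi)$]{The Number of Frobenius Eigenvalues in the Moments of $L(\tfrac12,\chi)$ in the Hyperelliptic Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $r$th moment of $L(\tfrac12,\chi)$ over the hyperelliptic curves of genus $g$ over $\F_q$ is a signed sum of Frobenius eigenvalues. We prove that, for every odd $q$ and $r\geq56$, at least $2^{(1-o(1))g(r-56)}$ of these eigenvalues have square--root size, and that exponential growth occurs already for the fifth moment. The moment conjecture is known when $q$ is exponentially large in $r$. Our result shows that no argument which bounds the small eigenvalues by their absolute values can do without such a condition. The proof constructs holomorphic forms on double covers branched along resultants.
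\end{abstract}

\maketitle

\section{Introduction}

The moments of a family of $L$--functions are predicted in great detail by Random Matrix Theory \cite{KeS,CFKRS}, but analytic methods reach only the first few. For real Dirichlet characters, Jutila \cite{J} evaluated the first and second moments, Soundararajan \cite{So} the third, and Shen and Stucky \cite{SS} the leading terms of the fourth.

Over $\F_q[x]$, with $q$ odd, the corresponding family is indexed by the set $\mathcal H_{2g+1,q}$ of monic square--free polynomials $D$ of degree $2g+1$. Write $|D|=q^{2g+1}$ and
\begin{equation}
M_r(g;q)=\sum_{D\in\mathcal H_{2g+1,q}}L(\tfrac12,\chi_D)^r.
\end{equation}
Andrade and Keating evaluated $M_1$ in \cite{AK1} and later made the following prediction \cite{AK2}.

\begin{conj}\label{conj}
Fix an odd prime power $q$ and an integer $r\geq1$. There is an explicit polynomial $Q_r$ of degree $r(r+1)/2$ such that $M_r(g;q)\sim|D|\,Q_r(2g+1)$ as $g\to\infty$.
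\end{conj}

Florea \cite{F1,F2} treated $r=2,3,4$, and Diaconu, Pa\c sol and Popa \cite{DPP} found an exact formula for a weighted fourth moment. For general $r$, the work of Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} and of Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW} gives
\begin{equation}\label{eq:known}
|D|^{-1}M_r(g;q)=Q_r(2g+1)+O\bigl(4^{g(r+1)}q^{-(g-17)/34}\bigr).
\end{equation}
This proves Conjecture \ref{conj} when $q>2^{68(r+1)}$, so no single $q$ is covered for all $r$. The moment is written as a sum of Frobenius eigenvalues, the largest of which are evaluated and the rest bounded in absolute value. The factor $4^{g(r+1)}$ is a crude bound for their number. One might hope that most of them are absent or very small, and that a finer analysis would give all moments over one field.

We show that this hope is false: the method needs $q$ to be exponentially large in $r$. We do not prove or disprove any new case of Conjecture \ref{conj}. Our results show that a proof for fixed $q$ and all $r$ has to account for cancellation between exponentially many eigenvalues.

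\section{Statement of Results}

Throughout, $g\geq2$ and $n=2g+1$. Let $A_D(m)$ be the sum of $\chi_D(f)$ over monic $f$ of degree $m$. For $\m=(m_1,\dots,m_r)\in\{0,\dots,g\}^r$ put $|\m|=\sum m_l$ and
$$S(\m;q)=\sum_{D\in\mathcal H_{n,q}}A_D(m_1)\cdots A_D(m_r).$$
The ``approximate'' functional equation \cite[Lemma 1]{AK1} gives
\begin{equation}\label{eq:afe}
M_r(g;q)=\sum_{\m}2^{\#\{l:\,m_l<g\}}\,q^{-|\m|/2}S(\m;q).
\end{equation}
As recalled in Section 3.1, $S(\m;q)$ is the alternating trace of Frobenius on certain cohomology groups $H^i(\m)$. By the \emph{eigenvalues of the $r$th moment} we mean the numbers $q^{-|\m|/2}\alpha$, where $\alpha$ runs, with multiplicity, over the eigenvalues of Frobenius on all the $H^i(\m)$. Let $B_r(g;q)$ be the number of them whose absolute value is exactly
$$q^{g+3/2}=q\,|D|^{1/2}.$$

\begin{thm}\label{thm:main}
For every odd prime power $q$, every $r\geq56$ and every $g\geq2$,
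\begin{equation}\label{eq:main}
B_r(g;q)\geq\left(\frac{2^g}{2g+2}\right)^{r-56}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:five}
For every odd prime power $q$, every $r\geq5$ and every $g\geq26$ with $g\equiv2\pmod4$,
\begin{equation}\label{eq:five}
B_r(g;q)\geq2^{\lfloor(g-26)/20\rfloor}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:order}
There is an absolute constant $c>0$ such that
$$2^{cgr}\leq B_r(g;q)\leq4^{g(r+1)}$$
for all odd $q$, all $r\geq5$ and all $g\geq46$ with $g\equiv2\pmod4$.
\end{cor}

\begin{cor}\label{cor:barrier}
Suppose that $q<2^{r-56}$. There is a $\delta>0$ such that, for all large $g$, the absolute values of the eigenvalues counted by $B_r(g;q)$ add up to more than $|D|^{1+\delta}$.
\end{cor}

The main term in Conjecture \ref{conj} is $|D|^{1+o(1)}$. Hence no improvement in the stable range, in the Betti number bounds, or in the estimates for individual eigenvalues can extend the proof of \eqref{eq:known} to $q<2^{r-56}$.

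The eigenvalues enter \eqref{eq:afe} with signs, so one may ask whether they cancel identically. They do not.

\begin{thm}\label{thm:nocancel}
Let $g$ be as in Theorem \ref{thm:five}. For an odd prime $p$ write
$$M_5(g;p^k)=\sum_\alpha c_\alpha\alpha^k\qquad(k\geq1),$$
with distinct non-zero $\alpha$ and integers $c_\alpha$. For a set of $p$ of positive lower density, the sum of $|c_\alpha|$ over those $\alpha$ for which $|\alpha|=p^{g+3/2}$ and $\alpha/|\alpha|$ is not a root of unity is at least the right--hand side of \eqref{eq:five}.

For $r$ and $g$ as in Theorem \ref{thm:main} there is an $\m$ such that the same statement holds for $p^{-k|\m|/2}S(\m;p^k)$, with the right--hand side of \eqref{eq:main}.
\end{thm}

Eigenvalues of this kind have been seen before in small genus. For $g=1$, Birch's formula \cite{Bi} brings Ramanujan's $\tau$--function into the tenth moment. Rubinstein and Wu \cite{RW} found numerical evidence that such terms enter the sixth moment when $g=2$. Diaconu and Pa\c sol \cite{DP} related the moments to local systems on the hyperelliptic locus and noted that they cease to be polynomial in $q$ for large $r$. Canning, Petersen and Ta\"ibi \cite{CPT} study the analogous non-Tate classes for the universal abelian variety. Our concern is instead the rate of growth as $g\to\infty$, which is the limit relevant to Conjecture \ref{conj}.

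We obtain the eigenvalues from holomorphic forms of top degree, using several known tools. The description of the character sums by resultants is as in Sawin \cite{Sa}. Convergence of the integrals is checked by the power counting of Weinberg and Hepp \cite{We,He}. For Theorem \ref{thm:main} we use Koll\'ar's vanishing theorem \cite{Ko}, together with the logarithmic forms on $\overline M_{0,n+1}$ attached to trees (compare \cite{KT}). The proof of Theorem \ref{thm:nocancel} follows Serre's method of Frobenius tori. We have not tried to optimize the constants $56$ and $20$. In Sections 3--6 implied constants may depend on $g$ and $r$.

\section{Preliminaries on Character Sums and Weights}

\subsection{The Cohomological Interpretation}
For monic $f$, the value $\chi_D(f)$ is the quadratic character of $\F_q$ evaluated at $\prod_{f(t)=0}D(t)$. Consider monic polynomials $D,f_1,\dots,f_r$ of degrees $n,m_1,\dots,m_r$. Denote the roots of $D$ by $x=(x_1,\dots,x_n)$ and those of $f_l$ by $t_l=(t_{l,1},\dots,t_{l,m_l})$, and put
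$$R=\prod_{l,j}D(t_{l,j}).$$
Let $U$ be the open set $R\cdot\mathrm{Disc}(D)\neq0$ in the space of coefficients over $\Z[\tfrac12]$, and let $Z\to U$ be the double cover $w^2=R$. We define $H^i(\m)$ to be the part of the geometric cohomology group $H^i_c(Z,\Q_2)$ on which $w\mapsto-w$ acts by $-1$. Equivalently $H^i(\m)=H^i_c(U,\mathcal L)$, where $\mathcal L$ is the Kummer sheaf of $R$. The Grothendieck--Lefschetz formula reads
\begin{equation}\label{eq:trace}
S(\m;q)=\sum_i(-1)^i\operatorname{tr}\bigl(\mathrm{Frob}_q\mid H^i(\m)\bigr).
\end{equation}

By the K\"unneth formula, the cohomology of $\mathcal L$ along the fibre over $D$ is $\bigotimes_l\bigwedge^{m_l}H^1(C_D)$, placed in degree $|\m|$, where $C_D$ is the curve $y^2=D$. So, up to duality, the $H^i(\m)$ are the homology groups of the braid group used in \cite{BDPW}. The homology of the braid group on $n$ strands with coefficients in $V$ has total dimension at most $2^{n-1}\dim V$. Hence, as in \cite{BDPW},
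\begin{equation}\label{eq:upper}
\sum_{\m}\sum_i\dim H^i(\m)\leq4^{g(r+1)}.
\end{equation}

\subsection{Weights}
The following fact is standard.

\begin{lem}\label{lem:weights}
For every odd $q$ and every integer $k$, the number of eigenvalues of $\mathrm{Frob}_q$ of absolute value $q^{k/2}$ on $H^i(\m)$ equals the dimension of the weight $k$ graded piece of the mixed Hodge structure $H^i_c(Z(\C),\Q)^-$.
\end{lem}

\begin{proof}
The scheme $U$ is the quotient by $\Gamma=S_n\times\prod S_{m_l}$ of the complement of the hyperplanes $x_i=x_j$ and $x_i=t_{l,j}$. Add the hyperplane at infinity. All intersections of these hyperplanes are smooth over $\Z$. Blowing them up in order of increasing dimension \cite{DCP} gives a $\Gamma$--equivariant compactification, smooth and proper over $\Z$, with a relative simple normal crossings boundary.

Let $\partial$ be the union of the boundary components along which $R$ has odd order. The sheaf $\mathcal L$ extends to a lisse sheaf outside $\partial$. Let $E$ be an intersection, possibly indexed by the empty set, of the other components. Then $H^k_c(E\setminus\partial,\mathcal L)$ is lisse over $\Z[\tfrac12]$, because $\mathcal L$ is tame. It equals $H^k(E\setminus\partial,\mathcal L)$, because the monodromy along each component of $\partial$ is $-1$. It is therefore pure of weight $k$, both in each odd characteristic \cite{De} and over $\C$.

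These groups form the first page of a $\Gamma$--equivariant spectral sequence whose $\Gamma$--invariants converge to $H^*(\m)$. So $H^i(\m)$ is filtered by lisse sheaves on $\Z[\tfrac12]$ with pure quotients, and the lemma follows.
\end{proof}

\subsection{A Convergence Lemma}
Let $V$ be a finite set and let $X\subset V$ have at least two elements. Attach a real number $\alpha_{ab}$ to each unordered pair in $V$. For non-empty $S\subset V$ put
$$\omega(S)=\sum_{\{a,b\}\subset S}\alpha_{ab}+|S\setminus X|-\mathbf 1_{S\cap X=\emptyset}.$$
Given distinct complex numbers $z_a$ for $a\in X$, let
$$\Lambda=1+\log\frac{\max|z_a-z_b|}{\min|z_a-z_b|},$$
where $a\neq b$ range over $X$.

\begin{lem}\label{lem:power}
Suppose that $\omega(V)=0$ and $\omega(S)\geq0$ for all $S$. Suppose also that $\omega(S)>0$ whenever $1<|S|<|V|$ and either $X\subset S$ or $|S\cap X|\leq1$. Then
$$\int_{\C^{V\setminus X}}\prod_{\{a,b\}\subset V}|z_a-z_b|^{2\alpha_{ab}}\ll\Lambda^{|V|}.$$
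\end{lem}

\begin{proof}
For $j\in\Z$ let $\mathcal P_j$ be the partition of $V$ generated by the relation $|z_a-z_b|\leq2^{-j}$. Let $j(a,b)$ be the largest $j$ for which $a$ and $b$ lie in the same block. Then $|z_a-z_b|\asymp2^{-j(a,b)}$.

Order $V$ so that $X$ comes first, and for $a\notin X$ put $j_a=\max_{b<a}j(a,b)$. Once the sequence $(\mathcal P_j)$ and the earlier points are given, $z_a$ is confined to an area $O(4^{-j_a})$. So a given sequence contributes $O(4^{-\Sigma})$ to the integral, where
$$\Sigma=\sum_{\{a,b\}}\alpha_{ab}\,j(a,b)+\sum_{a\notin X}j_a=\sum_{j\in\Z}\sum_{S\in\mathcal P_j}\omega(S).$$
For the second equality, write each integer $J$ as $\sum_j(\mathbf 1_{j\leq J}-\mathbf 1_{j\leq0})$ and use $\omega(V)=0$.

There is an interval $I$ of length $O(\Lambda)$, depending only on the points of $X$, such that $X$ lies in one block for $j$ to the left of $I$, and its points lie in distinct blocks for $j$ to the right. Let $L$ be the number of $j\notin I$ for which $\mathcal P_j$ is neither a single block nor the partition into points. By hypothesis $\Sigma\geq cL$ for some $c>0$. The sequence changes fewer than $|V|$ times, always within distance $L+1$ of $I$. Hence the integral is
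$$\ll\sum_{L\geq0}(L+\Lambda)^{|V|}4^{-cL}\ll\Lambda^{|V|}.\qedhere$$
\end{proof}

\section{Setting Up the Problem}

From now on $|\m|$ is even and positive, and $N=n+|\m|-2$. We write $\Delta$ for the Vandermonde determinant of a set of variables. Consider rational functions $F(x,t)$ which are invariant under simultaneous translation of all the variables and homogeneous of degree
\begin{equation}\label{eq:degree}
d(\m)=\tfrac12n|\m|-N-1.
\end{equation}
For such $F$ set $x_1=0$, $x_2=1$ and integrate over the remaining variables:
$$\|F\|^2=\int_{\C^N}\frac{|F|^2}{|R|}.$$

\begin{defi}
We call $F$ \emph{admissible} if $\|F\|<\infty$ and $F$ is alternating in $x$ and in each $t_l$. We write $h(\m)$ for the dimension of the space of admissible functions.
\end{defi}

For a complex variety $W$ let $e^{a,b}(W)=\sum_i(-1)^ih^{a,b}(H^i_c(W))$. These numbers are additive in $W$ and vanish for $a>\dim W$. A superscript $-$ denotes the part that is odd under $w\mapsto-w$.

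\begin{prop}\label{prop:reduce}
We have $e^{N+2,2}(Z)^-=(-1)^Nh(\m)$. Consequently $B_r(g;q)\geq h(\m)$ for every odd $q$.
\end{prop}

\begin{proof}
Over $\C$ we have $Z=\mathbb A^1\times Z^0$, where $Z^0$ is given by $\sum x_i=0$. Let $a\in\mathbb G_m$ act on $Z^0$ by multiplying all roots by $a$ and $w$ by $a^{n|\m|/2}$. The stabilizers are finite, and the quotient $Y$ is an irreducible variety of dimension $N$. The quotient map and the discriminant identify $Z^0/\mu_{n(n-1)}$ with $Y\times\mathbb G_m$. The group $\mu_{n(n-1)}$ acts trivially on cohomology, since it lies in the connected group $\mathbb G_m$. Hence
$$e^{N+2,2}(Z)^-=e^{N,0}(Y)^--e^{N+1,1}(Y)^-=e^{N,0}(Y)^-.$$

Subvarieties of dimension less than $N$ do not affect $e^{N,0}$. So $(-1)^Ne^{N,0}(Y)$ is the dimension of the space of holomorphic $N$--forms on a smooth projective model of $Y$. These are exactly the square integrable rational $N$--forms on $Y$. Applying the same remark to the quotient of $Y$ by $w\mapsto-w$, we see that $(-1)^Ne^{N,0}(Y)^-$ is the dimension of the space of odd square integrable forms.

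Let $\varpi$ be the contraction of $dx\,dt$ with the vector fields of translation and dilation. It is translation invariant, alternating under $\Gamma$, and homogeneous of degree $N+1$. On the slice $x_1=0$, $x_2=1$ it is the standard volume form, up to sign. Therefore the odd rational $N$--forms on $Y$ are the forms $F\varpi/w$ with $F$ alternating, translation invariant and of degree \eqref{eq:degree}. Such a form is square integrable if and only if $\|F\|<\infty$. This proves the first assertion.

In particular the weight $N+4$ part of $H^*_c(Z)^-$ has dimension at least $h(\m)$. Since $\tfrac12(N+4-|\m|)=g+\tfrac32$, the second assertion follows from Lemma \ref{lem:weights}.
\end{proof}

Even when $F$ is not alternating, $\|F\|$ is a constant multiple of the $L^2$ norm of $F\varpi/w$ on the cover of $Y$ obtained by ordering the roots. So $\|F\|$ is unchanged when the $x_i$ are permuted. We may therefore construct admissible functions by antisymmetrizing functions of finite norm.

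\begin{rmk}
If $r\leq4$ then $h(\m)=0$. Indeed, an admissible $F$ can have no poles, so it is a polynomial divisible by $\Delta(x)\prod\Delta(t_l)$. The quotient would have degree
$$\tfrac12\Bigl(\sum_lm_l(n-m_l)-n^2-n-|\m|+2\Bigr),$$
which is negative because $m_l(n-m_l)\leq n^2/4$. Thus the fifth moment is the first in which these forms can occur.
\end{rmk}

\section{Forms Attached to High Moments}

This section is devoted to the following estimate.

\begin{prop}\label{prop:high}
Let $r\geq56$, and let $m$ be even with $0<m\leq g$. Let $\m$ have $56$ entries equal to $g$ and $r-56$ further entries equal to $m$. Then
$$h(\m)\geq\binom gm^{r-56}.$$
\end{prop}

The entries equal to $m$ supply many forms, which have poles and no symmetry in $x$. We use $16$ of the other entries to remove the poles, and the last $40$ to make sure that antisymmetrizing loses nothing.

\subsection{Polynomials Attached to Trees}
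For a tree $T$ with vertex set $\{1,\dots,n\}$ put
$$P_T(x)=\Delta(x)^2\prod_{\{i<j\}\in T}(x_j-x_i)^{-1}.$$
This has degree $(n-1)^2=4g^2$. Also put
$$\Omega(x)=\int_{\C^g}\frac{|\Delta(t)|^2}{\prod_{j=1}^g|D(t_j)|}.$$

\begin{lem}\label{lem:tree}
There is a constant $C$ such that $|P_T(x)|^2\,\Omega(x)^8\ll\Lambda(x)^C$ for every tree $T$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:power} to $|P_T|^{1/4}\Omega$, with $X$ the set of the $x_i$. Suppose that $S$ contains $k$ of the $x_i$ and $b$ of the $t_j$. If $k=0$ then $\omega(S)=b(b+1)/2-1$. If $k\geq1$, at most $k-1$ edges of $T$ lie in $S$, so
$$\omega(S)\geq\frac{(k-1)^2}8+\frac{b(b+1-k)}2=\frac{(2b+1-k)^2}8,$$
with equality for $k=n$. Hence $\omega\geq0$ and $\omega(V)=0$. Moreover $\omega(S)>0$ if $k=n$ and $b<g$, or if $k\leq1$ and $|S|\geq2$.
\end{proof}

Let $\mathcal T$ be the linear span of the products of five polynomials $P_T$. It is stable under $S_n$.

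\begin{lem}\label{lem:orbit}
For every $x$ in a non-empty Zariski open set there is a $P\in\mathcal T$ with $P(x)=1$ and $P(\sigma x)=0$ for all $1\neq\sigma\in S_n$.
\end{lem}

\begin{proof}
It is enough to find one $x$ at which the evaluation map $\mathcal T\to\C^{S_n}$ is surjective, since this is an open condition.

A tree on $\{1,2,3\}$ can be extended to all $n$ vertices by joining every $j\geq4$ to $1$, by joining every $j\geq4$ to $2$, or by adding the path $3,4,\dots,n$. Take five trees on $\{1,2,3\}$, and extend one in the first way, one in the second and three in the third. Taking linear combinations, we find that $\Delta^{10}\phi\in\mathcal T$, where
$$\phi=\frac{u(x_1,x_2,x_3)}{\Delta(x_1,x_2,x_3)^5}\prod_{j\geq4}\frac1{(x_j-x_1)(x_j-x_2)(x_j-x_{j-1})^3}$$
and $u$ is any quintic form in the differences of $x_1,x_2,x_3$.

Fix $x_1,x_2,x_3$ in general position. Choose $u$ to vanish at their five non-trivial permutations but not at $(x_1,x_2,x_3)$. Put $x_j=K^{j-3}$ for $j\geq4$ and let $K\to\infty$. Then $|\phi(x)|\asymp K^{-5E}$, where $E=\sum_{k=3}^{n-1}(n-k)$.

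Now consider $\sigma x$, and let $I_k$ be the set of positions occupied by $x_1,\dots,x_k$. The difference along an edge $e$ has size $\asymp K^\nu$, where $\nu$ is the number of $k\in[3,n-1]$ with $e\not\subset I_k$. A tree has at least $n-k$ edges not contained in $I_k$, with equality only if $I_k$ is connected in it. So $\phi(\sigma x)\ll K^{-5E-1}$ unless every $I_k$ is connected in trees of all three kinds.

In that case, if $I_k$ contains some $j\geq4$, the three kinds force it to contain $1$, $2$ and $3,\dots,j$ respectively. Thus $I_k=\{1,\dots,k\}$ for all $k\geq3$, and $\sigma\in S_3$. By the choice of $u$ we conclude that $\phi(\sigma x)/\phi(x)\to0$ for every $\sigma\neq1$. The matrix $\bigl(\phi(\tau\sigma x)/\phi(x)\bigr)_{\tau,\sigma}$ therefore tends to a permutation matrix, and is invertible for large $K$.
\end{proof}

\subsection{Forms With Controlled Poles}
Let $\m'=(m,\dots,m)$ have $r-56$ entries, let $R'$ be the corresponding factor of $R$, and put $\rho=\binom gm^{r-56}$. We work on the slice $x_1=0$, $x_2=1$.

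\begin{lem}\label{lem:kollar}
There are rational functions $F_1,\dots,F_\rho$ of $x_3,\dots,x_n$ and of the variables $t_l$ belonging to $\m'$ which are alternating in each $t_l$, are linearly independent over $\C(x_3,\dots,x_n)$, and satisfy
\begin{equation}\label{eq:weighted}
\int\frac{|F_\nu|^2}{|R'|}\,\Lambda(x)^C\prod_{i\geq3}(1+|x_i|^2)^{-2}<\infty\qquad\text{for every }C.
\end{equation}
\end{lem}

\begin{proof}
If $r=56$ take $F_1=1$. Otherwise let $W$ be a smooth projective model of $w^2=R'$ on which $x_3,\dots,x_n$ define a morphism $\pi:W\to(\mathbb P^1)^{n-2}$. Put $\mathcal F=\pi_*\omega_W$. Koll\'ar's theorem \cite[Theorem 2.1]{Ko} states that $H^j(\mathcal F\otimes\mathcal A)=0$ for $j>0$ and every ample line bundle $\mathcal A$.

Let $c$ be a point near which $\mathcal F$ is locally free. Tensor the Koszul resolution of $c$ with $\mathcal F(2,\dots,2)$. The result is still exact, and its terms are sums of sheaves $\mathcal F(a_3,\dots,a_n)$ with $a_i\in\{1,2\}$, which have no higher cohomology. So the global sections of $\mathcal F(2,\dots,2)$ generate it at $c$. In particular they span its generic fibre over $\C(x_3,\dots,x_n)$.

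Regard these sections as rational forms $\eta$ on $W$. Then $|\eta|^2\prod(1+|x_i|^2)^{-2}$ is a bounded density on $W$. It remains integrable after multiplication by $\Lambda^C$, because $\Lambda\ll1+\sum|\log|x_i-x_j||$ and the logarithm of a rational function lies in every $L^p(W)$ with $p<\infty$.

Project the forms $\eta$ to their parts that are odd in $w$ and alternating in each $t_l$. This preserves integrability and is linear over $\C(x_3,\dots,x_n)$. The generic fibre of $\mathcal F$ contains $v(t)\,dx\,dt/w$ for every polynomial $v$ of degree less than $g$ in each variable, since $v\,dt/w$ is square integrable on a general fibre of $\pi$. The alternating $v$ form a space of dimension $\rho$. Hence $\rho$ of the projected forms are linearly independent, and we write them as $F_\nu\,dx\,dt/w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Extend each $F_\nu$ from the slice to a translation invariant function of degree $d(\m')$. In the same way extend
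$$Q=\Delta(x)^2\prod_{i\geq3}\frac1{x_i(x_i-1)}$$
to a function of degree $4g^2$. At a given point of the slice, let $T$ join $1$ to $2$, and join each $i\geq3$ to whichever of $x_1,x_2$ is nearer to $x_i$. Then $|Q|\ll|P_T|\prod(1+|x_i|^2)^{-1/2}$. So Lemma \ref{lem:tree} gives, for any $P\in\mathcal T$,
\begin{equation}\label{eq:multiplier}
|Q^2P|^2\,\Omega^{56}\ll\Lambda^{7C}\prod_{i\geq3}(1+|x_i|^2)^{-2}.
\end{equation}

Let $t_1,\dots,t_{56}$ be the groups of variables belonging to the first $56$ entries of $\m$, and put
$$G_\nu=F_\nu\,Q^2P\prod_{l=1}^{56}\Delta(t_l).$$
Its degree is $d(\m')+28g^2+56\binom g2=d(\m)$. Integrating first over $t_1,\dots,t_{56}$ produces $\Omega^{56}$, so $\|G_\nu\|<\infty$ by \eqref{eq:weighted} and \eqref{eq:multiplier}. The antisymmetrization of $G_\nu$ in $x$ is therefore admissible.

Choose a general point $x^0$, and choose $P$ as in Lemma \ref{lem:orbit} for this point. At $x=x^0$ the antisymmetrization of $G_\nu$ equals $F_\nu(x^0,t)Q(x^0)^2\prod\Delta(t_l)$. These $\rho$ functions of $t$ are linearly independent, so $h(\m)\geq\rho$.
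\end{proof}

\section{Forms Attached to the Fifth Moment}

For $r=5$ there are no entries to spare, and we construct the forms by hand.

\begin{prop}\label{prop:five}
Let $g=4s+2$ with $s\geq6$. Then $h(g,g,g,g,g)\geq2^{\lfloor(s-6)/5\rfloor}$.
\end{prop}

Divide the $n=8s+5$ indices into eight blocks: $J_1$ of size $s+1$, $J_2$ and $J_3$ of size $s+2$, and $J_4,\dots,J_8$ of size $s$. Let $H$ be a multigraph made of two spanning trees of $J_1$ and a doubled Hamiltonian cycle on each of $J_2$ and $J_3$. No edge has multiplicity more than two, so
\begin{equation}\label{eq:G}
G=\pm\prod_{i=1}^8\Delta(x_{J_i})^2\prod_{\{i<j\}\in H}(x_j-x_i)^{-1}
\end{equation}
is a product of differences. For a set $S$ of indices, let $\ord(S)$ be the number of its factors $x_j-x_i$ with $i,j\in S$. Put
$$\delta(k)=\tfrac18(k-1)(k-13).$$

\subsection{Square Integrability}

\begin{lem}\label{lem:ord}
We have $\deg G=\delta(n)$, and $\ord(S)>\delta(|S|)$ whenever $2\leq|S|<n$.
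\end{lem}

\begin{proof}
Let $k=|S|$ and $a_i=|S\cap J_i|$. Put
$$c=\mathbf 1_{a_1>0}+\#\{i\in\{2,3\}:0<a_i<s+2\}.$$
At most $2(a_1+a_2+a_3-c)$ edges of $H$ lie in $S$, with equality if $k=n$. Let $v_i=a_i-1$ for $i\leq3$ and $v_i=a_i$ for $i\geq4$, so that $\ord(S)\geq\sum v_i^2-k-3+2c$. Put
$$W=\sum_i\Bigl(v_i-\frac{k-3}8\Bigr)^2=\frac18\sum_{i<j}(v_i-v_j)^2.$$
Then
\begin{equation}\label{eq:slack}
\ord(S)-\delta(k)\geq W+2c-\tfrac72,
\end{equation}
again with equality if $k=n$. In that case $c=1$ and $W=\tfrac32$, which gives the degree.

If $2\leq k\leq12$ then $\delta(k)<0$ and there is nothing to prove. Suppose $13\leq k<n$. If $a_i=0$ for some $i\leq3$, then $W\geq(1+\tfrac{10}8)^2>\tfrac72$. Otherwise $c\geq1$, and \eqref{eq:slack} settles the case $c\geq2$. If $c=1$, then $v_2=v_3=s+1$, the other six $v_i$ are at most $s$, and one of them is at most $s-1$. Hence $W\geq\tfrac28(5+4)>\tfrac32$, as required.
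\end{proof}

\begin{lem}\label{lem:L2}
For $\m=(g,g,g,g,g)$ the function $F=G\,\Delta(x)\prod_{l=1}^5\Delta(t_l)$ has degree $d(\m)$ and finite norm.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:power} with $X=\{x_1,x_2\}$ to $|x_1-x_2|^2|F|^2/|R|$; the extra factor equals $1$ on the slice. Suppose that $S$ contains a set $S'$ of $k$ of the $x_i$, and $b_l$ of the variables $t_l$. Then
\begin{align*}
\omega(S)&=\ord(S')+\binom k2+k-1+\sum_{l=1}^5\frac{b_l(b_l+1-k)}2\\
&=\ord(S')-\delta(k)+\sum_{l=1}^5\frac{(2b_l+1-k)^2}8.
\end{align*}
The first line is positive if $k\leq1$ and $|S|\geq2$. By Lemma \ref{lem:ord}, the second is positive if $k\geq2$ and $S\neq V$, and it vanishes for $S=V$. The equation $\omega(V)=0$ says that $F$ has degree $d(\m)$, and Lemma \ref{lem:power} gives $\|F\|<\infty$.
\end{proof}

\subsection{Linear Independence}
Let $G_1$ be the factor of \eqref{eq:G} involving the variables of $J_1$.

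\begin{lem}\label{lem:indep}
Let $u=\lfloor(s-6)/5\rfloor$. There are $2^u$ choices of the two trees on $J_1$ for which the symmetrizations of $G_1$ are linearly independent.
\end{lem}

\begin{proof}
A \emph{short link} from $a$ to $a'$ is a double edge. A \emph{long link} from $a$ to $a'$ has two further vertices $v,v'$, called twins, and is the union of the paths $a,v,v',a'$ and $a,v',v,a'$. A chain of links is a union of two Hamiltonian paths.

Given $\varepsilon\in\{1,2\}^u$, form the following chain from left to right. Begin with $e$ short links. For $i=1,\dots,u$ add a long link followed by $\varepsilon_i$ short links. End with two long links. Since $5u+6\leq s$, we can choose $e\geq0$ so that there are $s+1$ vertices. Fix the sign of $G_1$ by writing the denominator of each long link as
\begin{equation}\label{eq:link}
(x_a-x_v)(x_a-x_{v'})(x_{a'}-x_v)(x_{a'}-x_{v'})(x_v-x_{v'})^2.
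\end{equation}

Order the vertices in any way, and let $b_\nu$ be the number of edges from the $\nu$th vertex to later ones. For this ordering, the lexicographically leading monomial of $G_1$ has exponents $2(s+1-\nu)-b_\nu$. To find the leading monomial of the symmetrization we must find the lexicographically smallest sequence $(b_\nu)$. Think of deleting the vertices one at a time, so that $b_\nu$ is the current degree of the vertex deleted.

At first the two ends have degree $2$ and all other vertices have degree $4$. Exactly $e+2$ deletions of degree $2$ are possible. After them the minimum degree is $3$, attained only by the twins of the leftmost and rightmost long links. Deleting one twin forces us to delete the other, which now has degree $1$, and then their common neighbour, which has degree $2$. While at least three long links remain, the next minimum degree is $2$ if we worked at the left end and $3$ if we worked at the right end. So the left end is forced, and the smallest sequence is
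$$2^{(e+2)},\ 3,1,2^{(\varepsilon_1+1)},\ \dots,\ 3,1,2^{(\varepsilon_u+1)},\ 3,1,2,2,0,$$
where $2^{(k)}$ denotes $k$ consecutive $2$'s.

In every ordering that attains it, twins are consecutive. So each factor \eqref{eq:link} has leading coefficient $+1$, as do the remaining factors, which are squares. The leading monomials therefore do not cancel in the symmetrization. The sequence determines $\varepsilon$, so the $2^u$ symmetrizations have distinct leading monomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:five}]
By Lemma \ref{lem:L2}, replacing $G$ by its symmetrization makes $F$ admissible. It remains to show that the symmetrizations of $G$ arising from Lemma \ref{lem:indep} are independent, the cycles on $J_2$ and $J_3$ being fixed.

Let $\Phi$ be the linear map to $\C[y_0,y_1,\dots]$ that sends a monomial $\prod_{i\in J}x_i^{\mu_i}$ in a given set $J$ of variables to $\prod_{i\in J}y_{\mu_i}$. Its kernel is the kernel of symmetrization, and it is multiplicative on polynomials in disjoint sets of variables. Write $G=G_1G'$, where $G'$ is the square of a non-zero real polynomial. The symmetrization of $G'$ is a non-empty sum of such squares, so $\Phi(G')\neq0$. The $\Phi(G_1)$ are independent by Lemma \ref{lem:indep}, and hence so are the products $\Phi(G)=\Phi(G_1)\Phi(G')$.
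\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a positive even $m$ with $|m-g/2|\leq1$. Then
$$\binom gm\geq\frac12\binom g{\lfloor g/2\rfloor}\geq\frac{2^g}{2g+2}.$$
Now apply Propositions \ref{prop:reduce} and \ref{prop:high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Apply Propositions \ref{prop:reduce} and \ref{prop:five} to $\m=(g,g,g,g,g,0,\dots,0)$.
\end{proof}

Corollary \ref{cor:order} follows from \eqref{eq:upper}, Theorem \ref{thm:five} for $r<112$, and Theorem \ref{thm:main} for $r\geq112$. For Corollary \ref{cor:barrier}, Theorem \ref{thm:main} gives
$$B_r(g;q)\,q^{g+3/2}\geq|D|^{\frac12+\frac12(r-56)\log_q2-o(1)},$$
and the exponent exceeds $1$ when $q<2^{r-56}$.

\begin{proof}[Proof of Theorem \ref{thm:nocancel}]
We first treat $S(\m;q)$, with $\m$ as in the proof of Theorem \ref{thm:main}. By resolution of singularities, $[Z]-[U]$ is an integral combination of classes of smooth projective varieties over $\Q$. The same combination computes $S(\m;p^k)$ for almost all $p$, and it computes the numbers $e^{a,b}(Z)^-$. Put $\kappa=N+4$, and collect the $2$--adic cohomology of degree $\kappa$ into a virtual Galois representation $V^+-V^-$. It accounts for exactly the terms of absolute value $p^{\kappa/2}$.

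Let $\mathcal G$ be the Zariski closure of the image of Galois acting on $V^+\oplus V^-\oplus\Q_2(-1)$. By Faltings \cite{Fa} these representations are Hodge--Tate, with multiplicities given by the Hodge numbers. By Sen \cite{Se} the Hodge--Tate cocharacter $\mu$ takes values in the identity component $\mathcal G^0$, over $\C_2$. Choose a maximal torus $T$ containing its image. Let $\tau$ be the character of $T$ on $\Q_2(-1)$, and normalize $\mu$ so that $\langle\tau,\mu\rangle=1$. Let $c_\psi$ be the multiplicity of a character $\psi$ of $T$ in $V^+-V^-$. By Proposition \ref{prop:reduce},
$$\sum_{\langle\psi,\mu\rangle=N+2}c_\psi=\pm h(\m).$$
Since $2(N+2)\neq\kappa$, it follows that
\begin{equation}\label{eq:chars}
\sum_{\psi^2\neq\tau^\kappa}|c_\psi|\geq h(\m).
\end{equation}

The eigenvalues of Frobenius have bounded degree over $\Q$. So there is an $M$ such that, whenever $\alpha^2/p^\kappa$ is a root of unity, its order divides $M$. The eigenvalues of any element of $\mathcal G^0$ are the numbers $\psi(\gamma)$ for some $\gamma\in T$. Consider the elements for which
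\begin{itemize}
\item distinct characters $\psi$ occurring in $V^+\oplus V^-$ take distinct values at $\gamma$, and
\item $\psi(\gamma)^{2M}\neq\tau(\gamma)^{\kappa M}$ for each such $\psi$ with $\psi^2\neq\tau^\kappa$.
\end{itemize}
The first condition says that the number of distinct eigenvalues is maximal, and the second that the number of eigenvalues satisfying a given equation is minimal. So these elements form a non-empty Zariski open subset of $\mathcal G^0$, stable under conjugation by $\mathcal G$. Its preimage in the Galois group is open and non-empty. By the Chebotarev theorem it contains the Frobenius elements of a set of primes of positive lower density. For these primes \eqref{eq:chars} and Proposition \ref{prop:high} give the assertion about $S(\m;p^k)$.

We turn to $M_5$. If $|\m|$ is odd, multiplying all the roots by a non-square shows that $S(\m;q)=0$. So by \eqref{eq:afe}, $q^{5g/2}M_5(g;q)$ is an integral combination of the sums $q^{(5g-|\m|)/2}S(\m;q)$ with $|\m|$ even. The term belonging to $\m$ comes from a variety of dimension $n+(5g+|\m|)/2$. Hence only $\m=(g,g,g,g,g)$, which has coefficient $1$, contributes to the Hodge number of type $(n+5g,2)$. This Hodge number is therefore $\pm h(g,g,g,g,g)$. The preceding argument applies unchanged, and Proposition \ref{prop:five} completes the proof.
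\end{proof}

\end{document}
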